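# A short proof of the formula for the separating Noether number of abelian groups of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schefler proved that $\beta_{\rm sep}(C_{\ell n}\oplus C_n)=\ell n+n/p$, where $p$ is the least prime divisor of $n$. We give a short proof from the definition, using only the pigeonhole principle and basic facts on finite abelian groups. The term $n/p$ appears because every subgroup of $\mathbb Z/n\mathbb Z$ has a generator between $0$ and $n/p$. A supplement shows that the same method gives Huang's sharp upper bound in arbitrary rank.

## 1. Introduction

The *separating Noether number* $\beta_{\rm sep}(G)$ of a finite group $G$ was introduced by Kohls and Kraft [KK]. It is the least $D$ such that, in every finite-dimensional complex representation of $G$, any two distinct orbits are distinguished by a homogeneous invariant polynomial of degree at most $D$.

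**Theorem 1** (Schefler [S2]). *Let $\ell\ge1$ and $n\ge2$, and let $p$ be the least prime divisor of $n$. Then*
$$\beta_{\rm sep}(C_{\ell n}\oplus C_n)=\ell n+\frac np .$$

### Previous proofs

The known proofs start from a theorem of Domokos [D, Corollary 2.6], which uses the Helly dimension computed in [DS]. For abelian $G$, it expresses $\beta_{\rm sep}(G)$ as the maximal length of certain zero-sum sequences, called separating atoms, over at most $\operatorname{rank}(G)+1$ group elements.

* The original proof [S2] takes the lower bound, the case $\ell=1$ and two lemmas from [S1]. It then distinguishes cases by the orders of the elements and the parity of $|G|$. The odd order case includes an analysis of eleven subcases.
* Schefler, Zhao and Zhong [SZZ1, Theorem 1.1 and Corollary 1.3] gave the simplest earlier proof known to us. It also covers many groups of higher rank, and is developed further in [SZZ2]. It again takes the lower bound and the case $\ell=1$ from [S1]. It attaches two auxiliary sequences to each of the first $p-1$ powers of a longest separating atom and bounds their lengths from both sides. A spacing argument for these lengths then gives a contradiction.
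* Huang [H] determined $\beta_{\rm sep}(G)$ for all finite abelian groups. His proof combines the framework of [SZZ1] with a diameter theorem of Klopsch and Lev [KL].

### What is new

Our contribution is a simpler proof. We treat the degree modulo $n$ as a homomorphism on the whole lattice of relations. Its image is cyclic, so only two residue classes of degrees need attention, namely zero and one generator. A single estimate handles both.

This removes the extremal atom, its powers, the auxiliary sequences and the spacing argument. There are no cases according to parity, orders of elements, or whether $\ell=1$. The upper bound no longer depends on the lower bound. We also replace the appeal to the Helly dimension by one paragraph of linear algebra. The complete proof is in Sections 2 and 3, and it uses no result of the cited papers.

We keep several known ideas. The passage to relation lattices and the fact that three variables suffice are due to Domokos [D]. Comparing a relation with its negative comes from [S1], and our lower bound example is modelled on the construction there. Reducing exponents modulo $n$ by means of zero sums in $nG$ comes from [SZZ1].

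## 2. Relations of small degree generate all relations

Let $g_1,\dots,g_k$ be elements, not necessarily distinct, of a finite abelian group $A$. Their lattice of *relations* is
$$L=\Big\{x\in\mathbb Z^k:\ \sum_i x_ig_i=0\Big\}.$$
Put $\deg x=\sum_i x_i$, which may be negative. We write $e_1,\dots,e_k$ for the standard basis of $\mathbb Z^k$ and compare vectors coordinatewise. Let $L_D$ be the subgroup of $L$ generated by the relations $x\ge0$ with $\deg x\le D$.

Throughout Sections 2 and 3, let $N=\ell n$.

**Proposition 2.** *If $A\cong C_N\oplus C_n$, then $L=L_{N+n/p}$.*

*Proof.* **Step 1.** *Let $k\le3$ and $0\le d<n$. Every $x\in L$ with $\deg x\equiv d\pmod n$ lies in $L_{N+d}$.*

Let $w(x)$ be the sum of the least nonnegative residues of the $x_i$ modulo $n$. Then
$$w(x)\equiv d \pmod n\qquad\text{and}\qquad w(x)+w(-x)\le 3n.$$
If $w(x)>n+d$, then $w(x)\ge 2n+d$, and so $w(-x)\le n-d$. Since $L_{N+d}$ is a group, it therefore suffices to show that it contains every relation $x$ with $w(x)\le n+d$. Adding multiples of the relations $Ne_i\in L_N$ does not change $w(x)$, so we may assume $x\ge0$.

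If $\deg x\le N+d$, we are done. Otherwise
$$\sum_i\lfloor x_i/n\rfloor=\frac{\deg x-w(x)}n>\ell-1 .$$
Thus the list consisting of $\lfloor x_i/n\rfloor$ copies of $ng_i$, for each $i$, has at least $\ell$ terms. These lie in the group $nA$, which has order $\ell$. Two of the partial sums of lengths $0,1,\dots,\ell$ coincide, so some nonempty sublist of at most $\ell$ terms has sum zero.

This sublist gives a nonzero relation $y\in n\mathbb Z^k$ with $0\le y\le x$ and $\deg y\le N$. The relation $x-y\ge0$ has smaller degree than $x$ and the same value of $w$. By induction on the degree, $x-y\in L_{N+d}$, and hence $x\in L_{N+d}$.

**Step 2.** *The proposition holds for $k\le3$.*

The degrees of the relations, taken modulo $n$, form a subgroup of $\mathbb Z/n\mathbb Z$. It has a generator $d$ that is either $0$ or a proper divisor of $n$. In particular, $0\le d\le n/p$. Choose $u\in L$ with $\deg u\equiv d\pmod n$. For any $x\in L$ there is an integer $j$ with $\deg(x-ju)\equiv0\pmod n$. Step 1 gives $u\in L_{N+d}$ and $x-ju\in L_N$. Hence $x\in L_{N+n/p}$.

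**Step 3.** *The proposition holds for $k>3$.*

Let $H=\langle g_1,\dots,g_k\rangle$ and let $q$ be a prime. As a subgroup of $A$, the group $H$ has rank at most two. So the $\mathbb F_q$-vector space $H/qH$ is spanned by the images of two of the $g_i$, say $g_1$ and $g_2$. The finite group $Q=H/\langle g_1,g_2\rangle$ then satisfies $qQ=Q$, so its order $m$ is prime to $q$.

For each $i\ge3$ we have $mg_i\in\langle g_1,g_2\rangle$, which gives a relation $u_i=me_i-a_ie_1-b_ie_2$. For any $x\in L$, the relation
$$mx-\sum_{i\ge3}x_iu_i$$
involves only the first two coordinates. By Step 2, this relation and all the $u_i$ lie in $L_{N+n/p}$. Hence so does $mx$. Thus the order of $x$ in $L/L_{N+n/p}$ is finite and prime to $q$. Since $q$ was arbitrary, this order is $1$. ∎

## 3. Proof of Theorem 1

Let $G=C_N\oplus C_n$. Every representation $V$ of $G$ has coordinates $X_1,\dots,X_k$ in which $\gamma\in G$ acts by $v\mapsto(\chi_i(\gamma)v_i)_i$. Here the $\chi_i$ belong to the character group $A=\widehat G\cong G$. Let $L$ be their lattice of relations. The invariant monomials are the $\prod_iX_i^{x_i}$ with $0\le x\in L$. A polynomial is invariant exactly when all its monomials are.

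**Upper bound.** Suppose that all invariant monomials of degree at most $N+n/p$ agree at $v$ and $v'$. The $X_i^N$ are among these monomials, so $v$ and $v'$ have the same zero coordinates. Discarding those coordinates, we may assume that all $v_i$ and $v_i'$ are nonzero.

The homomorphism
$$\mathbb Z^k\to\mathbb C^\times,\qquad x\mapsto\prod_i(v_i'/v_i)^{x_i},$$
is trivial on $L_{N+n/p}$, which equals $L$ by Proposition 2. It therefore defines a character of $\mathbb Z^k/L\cong\langle\chi_1,\dots,\chi_k\rangle$ sending $\chi_i$ to $v_i'/v_i$. This character extends to $\widehat G$, and every character of $\widehat G$ is evaluation at some $\gamma\in G$. Thus $v_i'=\chi_i(\gamma)v_i$ for all $i$, that is, $v'=\gamma v$.

**Lower bound.** Put $d=n/p$. Identify $G$ with the group of pairs $(\alpha,\beta)$ of complex numbers with $\alpha^N=\beta^n=1$. Let it act on $\mathbb C^3$ by the matrices $\operatorname{diag}(\alpha,\ \alpha\beta^{-d},\ \beta)$. The monomial $X_1^aX_2^bX_3^c$ is invariant exactly when
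$$a+b\equiv0\pmod N\qquad\text{and}\qquad c\equiv db\pmod n .$$

Let $\zeta$ be a primitive $p$-th root of unity. The invariant $X_1^{N-1}X_2X_3^d$ distinguishes $(1,1,1)$ from $(1,\zeta,1)$, so these points lie in different orbits. Any invariant monomial that distinguishes them has $p\nmid b$. The congruences then make $a+b$ a positive multiple of $N$ and $c$ a positive multiple of $d$. So its degree is at least $N+d$, and $\beta_{\rm sep}(G)\ge N+n/p$.

This completes the proof of Theorem 1. ∎

## 4. Supplement: arbitrary rank

This section is not needed for Theorem 1. It shows that the same three steps give the upper bound that is the main result of [H]. That bound is attained, by [S1, Lemmas 5.2 and 5.5].

**Theorem 3** (Huang [H]). *Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_r\mid\dots\mid n_1$. Put $s=\lceil r/2\rceil$ and $S=n_1+\dots+n_s$, and let $p$ be the least prime divisor of $n_r$. Then $\beta_{\rm sep}(G)\le D$, where $D=S$ for odd $r$ and $D=S+n_{s+1}/p$ for even $r$.*

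Since $D\ge n_1$, the upper bound argument of Section 3 applies once we show that $L=L_D$ for all $g_1,\dots,g_k\in A\cong G$. Put $n=n_{s+1}$, with $n=1$ if $r=1$. As before, let $w(x)$ be the sum of the least nonnegative residues of the $x_i$ modulo $n$.

The following lemma replaces the pigeonhole argument. Its proof includes a derivation of the needed bounds from [KL] and [D].

**Lemma 4.** *If $d\ge0$, $x\in L$ and $w(x)\le sn+d$, then $x\in L_{S+d}$.*

*Proof.* Put $m_i=n_i/n$ for $i\le s$ and $m_i=1$ for $i>s$, so that $nA\cong\bigoplus_i C_{m_i}$. Let $h_i=ng_i$, and let $c_i$ be the order of $h_i$ modulo $\langle h_1,\dots,h_{i-1}\rangle$. Every element of $\langle h_1,\dots,h_i\rangle$ has a *reduced form* $\sum_{j\le i}a_jh_j$ with $0\le a_j<c_j$.

For any set $I$ of $j$ indices,
$$\prod_{i\in I}c_i\le|\langle h_i:i\in I\rangle|\le m_1\cdots m_j .$$
The first inequality follows by adjoining the $h_i$ in order. The second holds because the invariant factors of a subgroup, listed in decreasing order, divide those of the group.

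Let $b_1\ge\dots\ge b_k$ be the $c_i$ in decreasing order, and put $b_{k+1}=0$. The inequality $t-1\ge\log t$ and summation by parts give
$$\sum_{i=1}^k(m_i-b_i)\ \ge\ \sum_{i=1}^k b_i\log\frac{m_i}{b_i}\ =\ \sum_{j=1}^k(b_j-b_{j+1})\log\frac{m_1\cdots m_j}{b_1\cdots b_j}\ \ge\ 0 .$$
Consequently
$$n\sum_{i=1}^k(c_i-1)\le n\sum_{i=1}^s(m_i-1)=S-sn. \tag{1}$$

Write $-c_ih_i$ in reduced form as $\sum_{j<i}a_jh_j$. Then $y_i=n\big(c_ie_i+\sum_{j<i}a_je_j\big)$ is a nonnegative relation, and its degree is at most $S$ by (1). The $y_i$ generate $L\cap n\mathbb Z^k$. Indeed, if the last nonzero coordinate of an element of this group is in position $i$, then it is a multiple of $nc_i$ and can be cleared using $y_i$. Hence $L\cap n\mathbb Z^k\subseteq L_S$.

Now write $x=\rho+nz$ with $0\le\rho_i<n$, and write $\sum_i z_ih_i$ in reduced form as $\sum_i z_i'h_i$. Then $\rho+nz'$ is a nonnegative relation. By (1), its degree is at most $w(x)+S-sn\le S+d$. It differs from $x$ by an element of $L\cap n\mathbb Z^k$, so $x\in L_{S+d}$. ∎

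*Proof of Theorem 3.* Each nonzero coordinate of a relation $x$ contributes at most $n$ to $w(x)+w(-x)$. Applying Lemma 4 to $x$ or $-x$, as in Step 1, gives two facts.

* **(a)** If $x$ has at most $2s$ nonzero coordinates, then $x\in L_S$.
* **(b)** If $x$ has at most $2s+1$ nonzero coordinates and $\deg x\equiv d\pmod n$ with $0\le d<n$, then $x\in L_{S+d}$.

Fix a prime $q$. It suffices to show that every $x\in L$ has finite order prime to $q$ in $L/L_D$. Let $H=\langle g_1,\dots,g_k\rangle$ and $t=\dim_{\mathbb F_q}H/qH\le r$. Apply the argument of Step 3 with $t$ generators in place of two. It gives an integer $m$ prime to $q$ such that $mx$ is a sum of relations with at most $t+1$ nonzero coordinates. So we may assume that $x$ is such a relation.

If $t<2s$, then (a) applies. Otherwise $t=r=2s$, so $q\mid n_r$ and $q\ge p$. After multiplying $x$ by an integer prime to $q$, we may assume that the order of $\deg x$ in $\mathbb Z/n\mathbb Z$ is a power of $q$. The subgroup generated by $\deg x$ then has a generator $d$ with $0\le d\le n/q\le n/p$. The argument of Step 2, applied to the group $\mathbb Zx$ with (b) in place of Step 1, gives $x\in L_{S+d}\subseteq L_D$. ∎
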